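\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{mathtools,amssymb,amsthm,booktabs,enumitem}
\usepackage[hidelinks]{hyperref}
\setlist{nosep,leftmargin=*}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F_2}
\newcommand{\N}[1]{\mathbb N_{\ge #1}}
\newcommand{\rw}{\operatorname{rw}}
\newcommand{\lrw}{\operatorname{lrw}}
\newcommand{\width}{\operatorname{width}}
\newcommand{\sig}{\operatorname{sig}}
\newcommand{\Col}{\operatorname{Col}}
\newcommand{\Ev}{\operatorname{Ev}}
\newcommand{\tin}{\operatorname{in}}
\newcommand{\tout}{\operatorname{out}}
\newcommand{\up}{\operatorname{up}}
\newcommand{\down}{\operatorname{down}}
\newcommand{\oeff}{o_{\mathrm{eff}}}
\newcommand{\FPT}{\mathrm{FPT}}
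\newcommand{\XNLP}{\mathrm{XNLP}}
\newcommand{\W}{\mathrm{W}}

\title{A Trichotomy for Domination-Type Problems\\ Parameterized by Rank-Width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bui-Xuan, Telle, and Vatshelle (\emph{Theor.\ Comput.\ Sci.}, 2013) showed that a minimum \((\sigma,\rho)\)-set can be found in \(2^{O(w^2)}n^{O(1)}\) time on graphs of rank-width \(w\) whenever \(\sigma\) and \(\rho\) are finite or cofinite. Liu and Meng (2026) proved, under the Exponential Time Hypothesis (ETH), that this is optimal for two families of pairs with cofinite \(\rho\). They left three regimes open, including Perfect Code and Perfect Dominating Set. We determine the optimal exponent for every finite/cofinite pair with \(0\notin\rho\), that is, for every nontrivial minimization problem in the framework. The answer depends only on \(\rho\). It is \(\Theta(w)\) for \(\rho=\{1\}\), it is \(\Theta(w\log w)\) for every other finite \(\rho\), and it is \(\Theta(w^2)\) for cofinite \(\rho\). Thus the quadratic exponent can be improved for every finite \(\rho\), and Perfect Dominating Set is solvable in single-exponential time. The algorithms are unconditional and count the solutions of every size. The lower bounds do not use ETH, whose refutation has recently been reported. They exclude effective little-\(o\) savings in the exponent assuming only \(\XNLP\not\subseteq\FPT\), a consequence of \(\FPT\ne\W[1]\). They are parsimonious, hold for every nonempty \(\sigma\), and recover under this assumption all the problems and graph classes in the main theorem of Liu and Meng.
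\end{abstract}

\section{Introduction}

A cut whose adjacency matrix has rank \(w\) over \(\F\) is described by \(w\) basis rows. A partial solution on one side may nevertheless influence the other side in \(2^{\Theta(w^2)}\) ways. For Dominating Set, a reduction can exploit all of this freedom. It is natural to ask which features of a domination rule make that possible.

We answer the question for all finite/cofinite rules. Only the constraint on \emph{unselected} vertices matters, and it permits one of three amounts of information to cross a cut: \(\Theta(w)\), \(\Theta(w\log w)\), or \(\Theta(w^2)\) bits. We recall the framework and the known bounds before stating the classification.

\subsection{Domination and the \texorpdfstring{\((\sigma,\rho)\)}{(sigma,rho)} framework}

Write \(\N q:=\{q,q+1,\ldots\}\), and fix nonempty sets \(\sigma,\rho\subseteq\N0\). Following Telle~\cite{telle}, a set \(S\subseteq V(G)\) is a \emph{\((\sigma,\rho)\)-set} if
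\[
 |N(v)\cap S|\in\sigma\ \text{ for all }v\in S,
 \qquad
 |N(v)\cap S|\in\rho\ \text{ for all }v\notin S.
\]
The problem \emph{\((\sigma,\rho)\)-Set} asks whether a given graph has such a set of size at most a given integer \(\ell\). Table~\ref{tab:examples} lists some special cases. When \(0\in\rho\), the empty set is a solution, so the minimization problem is interesting only for \(0\notin\rho\).

The framework has been studied systematically for other width parameters. For treewidth, Focke et al.~\cite{focke} gave tight bounds for counting. For mim-width, Bakkane and Jaffke~\cite{bj} proved hardness of minimization for every pair with \(0\notin\rho\).

\subsection{Rank-width and domination algorithms}

Rank-width was defined by Oum and Seymour~\cite{os}. Bui-Xuan, Telle, and Vatshelle~\cite{btv10,btv13} solved all finite/cofinite \((\sigma,\rho)\)-problems in time \(2^{O(\rw(G)^2)}n^{O(1)}\), and Bergougnoux and Kant\'e~\cite{bk} did the same for Connected Dominating Set. Some problems with parity constraints admit \(2^{O(\rw(G))}n^{O(1)}\)-time algorithms~\cite{bs}.

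Bergougnoux, Korhonen, and Nederlof~\cite{bkn} showed how to store \(k^2\) bits in a cut of rank \(O(k)\). They derived quadratic ETH lower bounds for Independent Set, Weighted Dominating Set, and two further problems. The work closest to ours is that of Liu and Meng~\cite{lm}. They proved the quadratic ETH lower bound for unweighted Dominating Set and for its independent, connected, and total variants. They also proved it for pairs with cofinite \(\rho\) and \(0\notin\rho\), provided that \(\sigma\) is cofinite or that \(0\in\sigma\) and \(1\in\rho\). They left open the finite--finite regime, the cofinite--finite regime, and the rest of the finite--cofinite regime, and they singled out Perfect Dominating Set and Perfect Code.

The status of the hypothesis has since changed. In October 2026, OpenAI and Anthropic independently reported subexponential algorithms that count the satisfying assignments of a 3-CNF formula; see the accounts in~\cite{mit,molter}. If these algorithms are correct, ETH and \(\#\mathrm{ETH}\) are false. Molter~\cite{molter} recovered the quadratic lower bound for Independent Set from \(\FPT\ne\W[1]\). He also observed that the monopolar construction of Liu and Meng gives the bound for Dominating Set under that assumption. His statements use \emph{effective} little-\(o\), written \(\oeff\) and recalled in Section~\ref{sec:source}. We adopt the same convention.

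\subsection{Our results}

For a nonempty finite or cofinite set \(\rho\) with \(0\notin\rho\), define
\[
 e_\rho(w):=
 \begin{cases}
  w,&\rho=\{1\},\\
  w\log w,&\rho\text{ is finite and }\max\rho\ge2,\\
  w^2,&\rho\text{ is cofinite}.
 \end{cases}
\]

\begin{theorem}[Main theorem]\label{thm:main}
Fix nonempty sets \(\sigma,\rho\subseteq\N0\), each finite or cofinite, with \(0\notin\rho\).
\begin{enumerate}[label=\textup{(\roman*)}]
\item Given an \(n\)-vertex graph of rank-width \(w\), one can solve \((\sigma,\rho)\)-Set, and count the \((\sigma,\rho)\)-sets of each size, in time \(2^{O(e_\rho(w))}n^{O(1)}\).
\item Unless \(\XNLP\subseteq\FPT\), and in particular unless \(\FPT=\W[1]\), no algorithm solves \((\sigma,\rho)\)-Set in time \(2^{\oeff(e_\rho(w))}n^{O(1)}\), even if a vertex order of width \(w\) is supplied.
\end{enumerate}
Part \textup{(ii)} is valid for an arbitrary nonempty \(\sigma\). Its analogue for counting solutions of size at most, or exactly, \(\ell\) holds unless \(\FPT=\#\W[1]\).
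\end{theorem}

\paragraph{Finite \(\rho\) (Section~\ref{sec:alg}).}
We improve the general \(2^{O(w^2)}\) bound for every finite \(\rho\). Hence no pair in the finite--finite or cofinite--finite regime has a quadratic lower bound. For Perfect Code, single-exponential time is easy, since a count that cannot exceed one is determined by its parity. This argument fails for Perfect Dominating Set, where selected vertices may have many selected neighbors. That case requires a counting lemma for binary linear spaces.

\paragraph{Matching lower bounds (Section~\ref{sec:lower}).}
One reduction, with three interchangeable equality tests, gives all three lower bounds. For cofinite \(\rho\), it removes both side conditions of~\cite{lm} and so completes the finite--cofinite regime. For finite \(\rho\ne\{1\}\), it shows that the logarithmic factor in our algorithm is necessary.

\paragraph{Restricted graph classes (Section~\ref{sec:classes}).}
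Every item of the main theorem of~\cite{lm} holds under \(\XNLP\not\subseteq\FPT\), with effective little-\(o\). This includes Connected Dominating Set and the restrictions to monopolar, split, and bipartite graphs.

\begin{table}[t]
\centering\small
\begin{tabular}{@{}lllll@{}}
\toprule
Problem&\(\sigma\)&\(\rho\)&Status in~\cite{lm}&Optimal exponent\\
\midrule
Perfect Code&\(\{0\}\)&\(\{1\}\)&open&\(\Theta(w)\)\\
Perfect Dominating Set&\(\N0\)&\(\{1\}\)&open&\(\Theta(w)\)\\
Total Perfect Dominating Set&\(\{1\}\)&\(\{1\}\)&open&\(\Theta(w)\)\\
\([1,2]\)-Dominating Set&\(\N0\)&\(\{1,2\}\)&open&\(\Theta(w\log w)\)\\
Exact Double Dominating Set&\(\{1\}\)&\(\{2\}\)&open&\(\Theta(w\log w)\)\\
Independent 2-Dominating Set&\(\{0\}\)&\(\N2\)&open&\(\Theta(w^2)\)\\
Induced Paired Dominating Set&\(\{1\}\)&\(\N1\)&open&\(\Theta(w^2)\)\\
Dominating Set&\(\N0\)&\(\N1\)&tight under ETH&\(\Theta(w^2)\)\\
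\bottomrule
\end{tabular}
\caption{Special cases of Theorem~\ref{thm:main}. Optimality is meant in the sense of part (ii).}
\label{tab:examples}
\end{table}

\subsection{Proof ideas and organization}

The algorithms run the dynamic program of~\cite{btv13} on a reduced set of states. Suppose that \(\rho\) is finite, and guess which vertices of a basis of the cut are selected. A vertex with many selected basis neighbors must itself be selected. The other selected vertices have, on average, only a constant number of basis neighbors. A state can therefore be written down with \(O(w)\) indices of \(\log w\) bits each.

When \(\rho=\{1\}\), the expensive part of a state is a set of at most \(w\) vertices that receive two or more selected neighbors across the cut. We prove that only \(2^{O(w)}\) such sets occur. Sampling half of the solution exposes a constant fraction of the set through parity, at a cost of \(O(w)\) bits. An argument in the spirit of Shearer's lemma~\cite{shearer} then bounds the cost of the whole set.

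The reduction copies data from one row of a grid to the next. From Liu and Meng~\cite{lm} we take the tight budget, the padding of neighbor counts by a forced reservoir, and the equality checker for the quadratic case. We add a choice gadget that is valid for every pair \((\sigma,\rho)\), and an equality test for permutations of \([k]\) that has rank \(O(k)\) and in which every test vertex sees exactly two selected vertices outside the reservoir. Permutations are a standard source of \(k\log k\) lower bounds~\cite{lms}.

Section~\ref{sec:prelim} contains definitions and the source problem. Sections~\ref{sec:alg}--\ref{sec:classes} prove the results in the order above, and Section~\ref{sec:conclusion} lists open questions.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic notation and graph classes}

Graphs are finite and simple, \(n:=|V(G)|\), and \([k]:=\{1,\ldots,k\}\). Logarithms are binary, with \(0\log0:=0\). The bracket \([P]\) is \(1\) if the statement \(P\) holds and \(0\) otherwise. Asymptotic constants may depend on the fixed pair \((\sigma,\rho)\). We write \(Z_{\le}(G,\ell)\) and \(Z_{=}(G,\ell)\) for the numbers of \((\sigma,\rho)\)-sets of size at most \(\ell\) and exactly \(\ell\).

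A graph is \emph{split} if deleting some independent set leaves a clique, and \emph{monopolar} if deleting some independent set leaves a disjoint union of cliques.

\subsection{Cut-rank, rank-width, and linear rank-width}

For disjoint \(A,B\subseteq V(G)\), let \(M[A,B]\) be the adjacency submatrix over \(\F\) with rows \(A\) and columns \(B\). The \emph{cut-rank} of \(A\) is the rank of \(M[A,\overline A]\), where \(\overline A:=V(G)\setminus A\). If the edges are partitioned into classes, the cut-rank is at most the sum of the cut-ranks in the individual classes.

A \emph{rank-decomposition} is a subcubic tree whose leaves are the vertices of \(G\). Each tree edge splits \(V(G)\) into two \emph{sides}. The width of the decomposition is the largest cut-rank of a side, and \(\rw(G)\) is the least possible width. For a vertex order \(\pi\), let \(\width_G(\pi)\) be the largest cut-rank of a prefix. Its minimum over \(\pi\) is \(\lrw(G)\). An order yields, in polynomial time, a caterpillar decomposition of no larger width, so \(\rw(G)\le\lrw(G)\le\width_G(\pi)\).

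We use Oum's algorithm~\cite{oum}. Given \(k\), in \(O(8^kn^4)\) time it returns a rank-decomposition of width at most \(3k+1\) or reports that \(\rw(G)>k\).

\subsection{XNLP and the source problem}\label{sec:source}

All algorithms are deterministic. We write \(\eta=\oeff(g)\) if some computable function \(\nu\) satisfies \(\eta(x)\le g(x)/j\) for all integers \(j\ge1\) and \(x\ge\nu(j)\).

The class \(\XNLP\) consists of the parameterized problems solvable nondeterministically in time \(f(\kappa)n^{O(1)}\) and space \(f(\kappa)\log n\), where \(\kappa\) is the parameter and \(f\) is computable. If \(\XNLP\subseteq\FPT\), then \(\FPT=\W[j]\) for every \(j\)~\cite{bgns}.

In \emph{Chained Multicolored Clique}, the vertices of a graph are partitioned into classes \(V_{i,j}\), with \(i\in[R]\) and \(j\in[\kappa]\). The classes with first index \(i\) form \emph{layer} \(i\). One must choose a vertex from each class so that any two chosen vertices in the same layer or in consecutive layers are adjacent. This problem is \(\XNLP\)-complete with parameter \(\kappa\)~\cite{bgns}. For \(R=1\), counting its solutions is the multicolored form of the \(\#\W[1]\)-complete problem of counting cliques~\cite{fg}.

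A \emph{chained formula} \(\Phi\) consists of clauses \(C_1,\ldots,C_m\) of arbitrary length over the variable set \([N]\), together with sets \(F_1,\ldots,F_{m-1}\subseteq[N]\). A \emph{solution} is a sequence \(z_1,\ldots,z_m\in\{0,1\}^N\) such that \(z_h\) satisfies \(C_h\) for every \(h\), and \(z_h\) agrees with \(z_{h+1}\) on \(F_h\) for every \(h<m\). Taking every \(F_h=[N]\) gives CNF-SAT.

The next lemma is the familiar rescaling of a parameter by \(\log n\); compare~\cite{cj,pw,bgjjl,molter}.

\begin{lemma}[Hardness of chained formulas]\label{lem:source}
If the existence of a solution of a chained formula can be decided in time \(2^{\oeff(N)}(N+m)^{O(1)}\), then \(\XNLP\subseteq\FPT\). If the solutions can be counted in that time, then \(\FPT=\#\W[1]\).
\end{lemma}

\begin{proof}
Take an instance of Chained Multicolored Clique with \(n\ge2\) vertices and nonempty classes. Name the vertices by distinct strings of \(\lambda:=\lceil\log n\rceil\) bits. Use \(N:=2\kappa\lambda\) variables, divided into two banks of \(\kappa\) words each. Layer \(i\) is stored in bank \(i\bmod2\).

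List the clauses in phases \(i=1,\ldots,R\), starting each phase with a tautology so that it is nonempty. For each \(j\), phase \(i\) forbids, by one clause each, the values of word \(j\) of its bank that name no vertex of \(V_{i,j}\). It also has one clause forbidding each nonadjacent pair from distinct classes with one vertex in layer \(i\) and the other in layer \(i\) or \(i-1\). Phase \(1\) additionally sets the unused bank to zero by unit clauses. Inside a phase, put \(F_h:=[N]\). At the passage from phase \(i\) to phase \(i+1\), let \(F_h\) be the bank of layer \(i\).

The solutions of the two instances correspond bijectively, and \(N+m=n^{O(1)}\). If \(N\ge\nu(2\kappa)\), the exponent of the assumed algorithm is at most \(N/(2\kappa)=\lambda\), so it runs in polynomial time. Otherwise \(N\) is bounded by a computable function of \(\kappa\). This gives a fixed-parameter algorithm for the decision or the counting problem, respectively.
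\end{proof}

\section{The algorithms for finite \texorpdfstring{\(\rho\)}{rho}}\label{sec:alg}

This section proves two upper bounds. Both allow \(0\in\rho\), so they also apply to maximization and exact-size problems.

\begin{theorem}[Finite \(\rho\)]\label{thm:finite}
Let \(\sigma\) be finite or cofinite and let \(\rho\) be finite. The numbers \(Z_=(G,\ell)\), for all \(\ell\), can be computed in time \(2^{O(\rw(G)\log\rw(G))}n^{O(1)}\).
\end{theorem}

\begin{theorem}[Perfect domination]\label{thm:perfect}
If moreover \(\rho\subseteq\{0,1\}\), they can be computed in time \(2^{O(\rw(G))}n^{O(1)}\).
\end{theorem}

Throughout the section, \(n\ge3\), and we have a rank-decomposition of width at most \(w\), where \(w\ge2\). We suppress tree nodes of degree two. Fix a constant \(t\ge2\) such that membership in \(\sigma\) and membership in \(\rho\) are both constant on \(\N t\).

\subsection{Signatures and complete lists}

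Let \(A\) be a side and \(X\) a multiset of vertices of \(A\). Write \(\deg_X(y)\) for the number of neighbors of \(y\) in \(X\), counted with multiplicity. The \emph{signature} of \(X\) is the function
\[
 \sig_A(X)\colon\overline A\to\{0,\ldots,t\},\qquad y\mapsto\min\{t,\deg_X(y)\}.
\]
The signature of a multiset sum is obtained by adding the signatures and truncating at \(t\). A list of functions \(\overline A\to\{0,\ldots,t\}\) is \emph{complete for \(A\)} if it contains \(\sig_A(S\cap A)\) for every \((\sigma,\rho)\)-set \(S\) of \(G\).

Equality of signatures is the \(t\)-neighbor equivalence of~\cite{btv13}, and the next two lemmas adapt arguments from that paper. The gain will come from the fact that a complete list need not contain the signatures of all subsets of \(A\).

\begin{lemma}[Dynamic programming]\label{lem:dp}
Given a complete list of size at most \(L\) for every side, all numbers \(Z_=(G,\ell)\) can be computed in time \(L^{O(1)}n^{O(1)}\).
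\end{lemma}

\begin{proof}
An \emph{annotation} consists of a set \(S\subseteq V(G)\) and, for every side \(A\), a member \(\alpha_A\) of its list, subject to the following conditions.
\begin{enumerate}[label=(\alph*)]
\item At a leaf \(v\), we have \(\alpha_{\{v\}}=\sig_{\{v\}}(S\cap\{v\})\). Moreover, \(\alpha_{V(G)\setminus\{v\}}(v)\) lies in \(\sigma\) if \(v\in S\), and in \(\rho\) otherwise.
\item At an internal node whose three branches contain the sides \(A_1,A_2,A_3\), in any order, we have \(\alpha_{A_1\cup A_2}(y)=\min\{t,\alpha_{A_1}(y)+\alpha_{A_2}(y)\}\) for all \(y\in A_3\).
\end{enumerate}
Every side with at least two vertices has the form \(A_1\cup A_2\) as in (b). Induction on \(|A|\) therefore gives \(\alpha_A=\sig_A(S\cap A)\) in every annotation. By (a) and the choice of \(t\), the set \(S\) is a \((\sigma,\rho)\)-set. Conversely, completeness provides exactly one annotation for each \((\sigma,\rho)\)-set.

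Label each tree edge by the pair \((\alpha_A,\alpha_{\overline A})\) of its sides. There are at most \(L^2\) labels per edge. The conditions at a node involve only the labels of its incident edges and, at a leaf, the membership of that leaf in \(S\). Summing from the leaves to a root, while recording the number of selected leaves, counts the annotations of each size in time \(L^6n^{O(1)}\).
\end{proof}

\begin{lemma}[Small witnesses]\label{lem:witness}
Every set \(X\subseteq A\) has a subset \(X'\) with \(|X'|\le tw\) and \(\sig_A(X')=\sig_A(X)\).
\end{lemma}

\begin{proof}
For \(i=1,\ldots,t\), remove from \(X\) a set \(X_i\) whose rows in \(M[A,\overline A]\) form a basis for the rows still present. Put \(X':=X_1\cup\dots\cup X_t\). Suppose that \(y\in\overline A\) has a neighbor \(x\in X\setminus X'\). The row of \(x\) lies in the span of each \(X_i\), so \(y\) has a neighbor in each \(X_i\). Both signatures then equal \(t\) at \(y\). At every other \(y\), the two counts coincide.
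\end{proof}

A witness is described by at most \(tw\) vectors from a space of size at most \(2^w\). This gives complete lists of size \(2^{O(w^2)}\), and hence the known upper bound, for every finite/cofinite pair.

\subsection{Lists of size \texorpdfstring{\(2^{O(w\log w)}\)}{2\^{}O(w log w)}}

\begin{lemma}[Sparse descriptions]\label{lem:sparse}
If \(\rho\) is finite, a complete list for a side \(A\) can be computed in time \(2^{O(w\log w)}n^{O(1)}\), and it has size \(2^{O(w\log w)}\).
\end{lemma}

\begin{proof}
Put \(d:=\max\rho\) and \(B:=\overline A\). Choose \(B_0\subseteq B\) whose columns form a basis of the column space of \(M[A,B]\), so that \(|B_0|\le w\). Write the column of each \(y\in B\) as the sum of the columns in a set \(\Gamma_y\subseteq B_0\). Then \(x\in A\) is adjacent to \(y\) exactly when \(|N(x)\cap\Gamma_y|\) is odd.

For \(I\subseteq B_0\), let \(H_I:=\{x\in A:|N(x)\cap I|>d\}\). Enumerate all sets \(I\) and all sequences \(K_1,\ldots,K_p\) of subsets of \(B_0\) with
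\begin{equation}\label{eq:sparse}
 p\le tw\qquad\text{and}\qquad\sum_{i=1}^p|K_i|\le d(t+1)w.
\end{equation}
For each choice, put into the list the function
\[
 y\mapsto\min\bigl\{t,\ \deg_{H_I}(y)+|\{i:|K_i\cap\Gamma_y|\text{ is odd}\}|\bigr\}.
\]
A sequence satisfying \eqref{eq:sparse} can be written as a word of length \(O(w)\) over \(B_0\) and a separator symbol. The size and time bounds follow.

To prove completeness, let \(S\) be a \((\sigma,\rho)\)-set and take \(I:=S\cap B_0\). An unselected vertex has at most \(d\) selected neighbors, so \(H_I\subseteq S\). Apply Lemma~\ref{lem:witness} to \((S\cap A)\setminus H_I\), obtaining \(X'\), and consider the sets \(N(x)\cap B_0\) for \(x\in X'\). Each of them has at most \(d\) elements in \(I\), because \(x\notin H_I\). Each vertex of \(B_0\setminus I\) is unselected, so it occurs in at most \(d\) of them. Their total size is thus at most \(dtw+dw\), and they satisfy \eqref{eq:sparse}. The resulting function is \(\sig_A(H_I\cup X')=\sig_A(S\cap A)\).
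\end{proof}

\subsection{Counting collision sets}

Let \(Y\) be a finite ordered set, and let \(\mathcal C\subseteq\F^Y\) be a subspace of dimension at most \(w\). For a finite sequence \(\mathbf x=(x_1,\ldots,x_p)\) in \(\mathcal C\), with repetitions allowed, put \(\mu_{\mathbf x}(y):=|\{i:x_i(y)=1\}|\) and
\[
 \Col(\mathbf x):=\{y:\mu_{\mathbf x}(y)\ge2\},\qquad
 \Ev(\mathbf x):=\{y:\mu_{\mathbf x}(y)\text{ is even and positive}\}.
\]
Let \(\mathcal Z\) be the family of all sets \(\Col(\mathbf x)\) of size at most \(w\). Let \(\mathcal E\) be the family of all sets \(\Ev(\mathbf x)\) of size at most \(w\). We first bound \(\mathcal E\), by a fingerprint encoding in the style of Kleitman and Winston~\cite{kw}.

\begin{lemma}[Even collisions]\label{lem:even}
We have \(|\mathcal E|\le2^{3w}\).
\end{lemma}

\begin{proof}
Let \(E=\Ev(\mathbf x)\) with \(|E|\le w\). First specify \(c:=\sum_ix_i\in\mathcal C\), for which there are at most \(2^w\) choices. Put \(P:=\{y:c(y)=0\}\). Then \(E\subseteq P\). For \(y\in Y\), let \(\hat y\) be the linear functional \(x\mapsto x(y)\) on \(\mathcal C\). An element \(y\in P\) lies outside \(E\) exactly when \(\hat y\) vanishes on every \(x_i\).

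Scan \(P\) in order, maintaining a set \(K\subseteq P\setminus E\) that is initially empty. If \(\hat y\) is in the span of the functionals of \(K\), then \(y\notin E\), and we record nothing. Otherwise we record the bit \([y\in E]\), and we add \(y\) to \(K\) if this bit is \(0\).

The functionals of \(K\) remain linearly independent, so at most \(w\) zeros are recorded. At most \(|E|\le w\) ones are recorded. Pad the record to length \(2w\). From \(c\) and the padded record, one can replay the scan and recover \(E\).
\end{proof}

Parity does not distinguish an element covered three times from an element covered once. In a random subsequence, however, every collision becomes an even collision with constant probability. The following proof uses this through a pointwise form of the chain-rule proof of Shearer's lemma.

\begin{lemma}[Collision lemma]\label{lem:collision}
We have \(|\mathcal Z|\le(w+1)2^{16w}\).
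\end{lemma}

\begin{proof}
Fix \(j\le w\), let \(\mathcal Z_j\) consist of the members of \(\mathcal Z\) of size \(j\), and put \(R:=|\mathcal Z_j|\). We show that \(R\le2^{16w}\), and may assume \(R\ge2\).

For \(Z=\{z_1<\dots<z_j\}\in\mathcal Z_j\), let \(n_i(Z)\) be the number of members of \(\mathcal Z_j\) whose \(i\) smallest elements are \(z_1,\ldots,z_i\). Put \(p_i(Z):=n_i(Z)/n_{i-1}(Z)\). Since \(n_0(Z)=R\) and \(n_j(Z)=1\),
\begin{equation}\label{eq:chain}
 \sum_{i=1}^j\log\frac1{p_i(Z)}=\log R,
\end{equation}
and every summand is nonnegative.

Write \(Z=\Col(\mathbf x)\), and form \(\mathbf x'\) by keeping each term of \(\mathbf x\) independently with probability \(1/2\). Then \(\Ev(\mathbf x')\subseteq Z\), so \(\Ev(\mathbf x')\in\mathcal E\). An element \(z\in Z\) lies in \(\Ev(\mathbf x')\) with probability \(1/2-2^{-\mu_{\mathbf x}(z)}\ge1/4\). By linearity of expectation, there is a set \(E(Z)\in\mathcal E\) with \(E(Z)\subseteq Z\) whose index set \(I(Z):=\{i:z_i\in E(Z)\}\) carries at least a quarter of the sum \eqref{eq:chain}. Equivalently,
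\begin{equation}\label{eq:rest}
 \prod_{i\notin I(Z)}p_i(Z)\ge R^{-3/4}.
\end{equation}

Now fix \(I\subseteq[j]\) and \(E\in\mathcal E\) with \(|E|=|I|\). Generate a random sequence of length \(j\) as follows. At a step \(i\in I\), append the smallest element of \(E\) not used at an earlier step in \(I\). At a step \(i\notin I\), choose uniformly a member of \(\mathcal Z_j\) that begins with the elements generated so far, and append its \(i\)-th element. Abort if there is no such member.

A set \(Z\) with \((I(Z),E(Z))=(I,E)\) is generated with probability \(\prod_{i\notin I}p_i(Z)\). By \eqref{eq:rest}, there are at most \(R^{3/4}\) such sets. Summing over the pairs \((I,E)\) and using Lemma~\ref{lem:even} gives \(R\le2^w\cdot2^{3w}\cdot R^{3/4}\). Hence \(R\le2^{16w}\).
\end{proof}

\subsection{Lists of size \texorpdfstring{\(2^{O(w)}\)}{2\^{}O(w)}}

\begin{lemma}[Lists for perfect domination]\label{lem:perfect}
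If \(\rho\subseteq\{0,1\}\), a complete list for a side \(A\) can be computed in time \(2^{O(w)}n^{O(1)}\), and it has size \(2^{O(w)}\).
\end{lemma}

\begin{proof}
Put \(B:=\overline A\), and choose \(A_0\subseteq A\) whose rows form a basis of the row space of \(M[A,B]\). For each of the at most \(2^w\) sets \(J\subseteq A_0\), define
\begin{align*}
 B^+&:=\{y\in B:|N(y)\cap J|\ge2\},&
 B^-&:=\{y\in B\setminus B^+:N(y)\cap(A_0\setminus J)\ne\varnothing\},\\
 B^0&:=B\setminus(B^+\cup B^-),&
 A^+&:=\{x\in A:|N(x)\cap B^+|\ge2\}.
\end{align*}
A multiset \(X\) is \emph{\(J\)-admissible} if it consists of \(A^+\) and a multiset of vertices of \(A\setminus A^+\), and at most \(w\) vertices \(y\in B^-\) have \(\deg_X(y)\ge2\). Our list consists of the signatures of all \(J\)-admissible multisets, for all \(J\).

\emph{Completeness.} Let \(S\) be a \((\sigma,\rho)\)-set and take \(J:=S\cap A_0\). Every vertex with two selected neighbors is selected. Hence \(B^+\subseteq S\), and therefore \(A^+\subseteq S\). For the same reason, each \(y\in B^-\) with \(\deg_{S\cap A}(y)\ge2\) is selected. Such a vertex has a neighbor in \(A_0\setminus J\), and each vertex of \(A_0\setminus J\) has at most one selected neighbor. So there are at most \(w\) such vertices \(y\), and \(S\cap A\) is \(J\)-admissible.

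\emph{Size.} Fix \(J\). We count the possible restrictions of a signature to each of the three parts of \(B\).

A column of \(M[A,B]\) is determined by its entries on \(A_0\), and a vertex of \(B^0\) has at most one neighbor in \(A_0\). Thus \(B^0\) has at most \(w+1\) distinct columns, which allows at most \((t+1)^{w+1}\) restrictions.

Every row of \(M[A\setminus A^+,B^+]\) contains at most one \(1\). The nonzero columns of this matrix therefore have disjoint supports. They are linearly independent, so there are at most \(w\) of them. At all other vertices of \(B^+\), the signature equals that of \(A^+\). This allows at most \((t+1)^w\) restrictions.

For \(B^-\), let \(\mathcal C\) be the row space of \(M[A,B^-]\), and view \(X\) as a sequence \(\mathbf x\) in \(\mathcal C\). Admissibility says that \(|\Col(\mathbf x)|\le w\). By Lemma~\ref{lem:collision}, there are at most \((w+1)2^{16w}\) choices for this set. There are at most \((t+1)^w\) choices for the values of the signature on it. Outside it, the values are \(0\) or \(1\), so they are determined by \(\sum_ix_i\in\mathcal C\), which has at most \(2^w\) possible values. Multiplying these bounds gives \(2^{O(w)}\) signatures.

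\emph{Computation.} Since \(t\ge2\), the degree condition in the definition of admissibility can be read from the signature. It is preserved when a vertex outside \(A^+\) is removed from \(X\). For each \(J\), start from \(\sig_A(A^+)\). Extend every newly found signature by adding the row of one vertex of \(A\setminus A^+\), in all possible ways, and truncating at \(t\). Discard every function, including the initial one, that has more than \(w\) values of at least \(2\) on \(B^-\). This search finds exactly the signatures of the \(J\)-admissible multisets, in polynomial time per signature.
\end{proof}

\subsection{Decision and counting upper bounds}

\begin{proof}[Proof of Theorems~\ref{thm:finite} and~\ref{thm:perfect}]
Run Oum's algorithm for \(k=0,1,2,\ldots\) until it succeeds. In time \(2^{O(\rw(G))}n^{O(1)}\), this produces a decomposition of width at most \(3\rw(G)+1\). Compute a complete list for each of its \(O(n)\) sides, by Lemma~\ref{lem:sparse} or Lemma~\ref{lem:perfect}, respectively. Then apply Lemma~\ref{lem:dp}.
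\end{proof}

Together with the observation after Lemma~\ref{lem:witness}, this proves Theorem~\ref{thm:main}(i).

\section{The three lower bounds}\label{sec:lower}

In this section, \(\sigma\) is an arbitrary nonempty set, and \(\rho\) is a nonempty finite or cofinite set with \(0\notin\rho\). We state the reduction separately from its consequence, since the reduction needs no hypothesis.

\begin{theorem}[Parsimonious reduction]\label{thm:reduction}
From a chained formula \(\Phi\), one can compute in time \(2^{\oeff(N)}(N+m)^{O(1)}\) a graph \(G_\Phi\), an integer \(\ell\), and a vertex order \(\pi\) such that \(e_\rho(\width_{G_\Phi}(\pi))=O(N)\), and both \(Z_\le(G_\Phi,\ell)\) and \(Z_=(G_\Phi,\ell)\) equal the number of solutions of \(\Phi\).
\end{theorem}

\begin{theorem}[Lower bounds]\label{thm:lower}
Let \(w\) be the width of a supplied vertex order, the width of a supplied rank-decomposition, \(\lrw(G)\), or \(\rw(G)\). Unless \(\XNLP\subseteq\FPT\), the problem \((\sigma,\rho)\)-Set has no \(2^{\oeff(e_\rho(w))}n^{O(1)}\)-time algorithm. Unless \(\FPT=\#\W[1]\), neither \(Z_\le\) nor \(Z_=\) can be computed in that time.
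\end{theorem}

Put \(s:=\min\sigma\) and \(r:=\min\rho\ge1\). We distinguish three regimes, with the following parameters.
\begin{center}
\begin{tabular}{@{}lllll@{}}
\toprule
Regime&\(\rho\)&\(d\)&\(q\)&\(b(k)\)\\
\midrule
I&\(\{1\}\)&\(1\)&\(0\)&\(1\)\\
II&finite, \(\max\rho\ge2\)&\(\max\rho\)&\(0\)&\(\lfloor\log k!\rfloor\)\\
III&cofinite&\(r\)&\(\max(\N0\setminus\rho)\)&\(k\)\\
\bottomrule
\end{tabular}
\end{center}
In every regime, \(d\in\rho\). Let \(k\ge2\) be the least integer with \(k\,b(k)\ge N\), and put \(b:=b(k)\). Then \(kb=\Theta(N)\) and \(b=\oeff(N)\).

\subsection{From chained formulas to tilings}

We first rewrite \(\Phi\) in the style of Grid Tiling~\cite{marx}. Partition \([N]\) into sets \(W_1,\ldots,W_k\) of size at most \(b\), some possibly empty, and put \(F_0:=F_m:=\varnothing\).

A \emph{tile} of the \emph{cell} \((h,a)\in[m]\times[k]\) is a pair \(c=(\zeta,\beta)\in\{0,1\}^{W_a}\times\{0,1\}\). It has four labels:
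\begin{itemize}
\item \(\tin(c):=\beta\);
\item \(\tout(c):=1\) if \(\beta=1\) or \(\zeta\) makes a literal of \(C_h\) true, and \(\tout(c):=0\) otherwise;
\item \(\up(c)\in\{0,1\}^b\) lists the values of \(\zeta\) on \(W_a\cap F_{h-1}\) in order, padded with zeros;
\item \(\down(c)\in\{0,1\}^b\) does the same for \(W_a\cap F_h\).
\end{itemize}
For \(a=1\), keep only the tiles with \(\tin(c)=0\). For \(a=k\), keep only those with \(\tout(c)=1\). The resulting set \(D_{h,a}\) is nonempty because \(k\ge2\), and it has at most \(2^{b+1}\) elements.

A \emph{tiling} chooses \(c_{h,a}\in D_{h,a}\) for every cell so that
\begin{align}
 \tout(c_{h,a})&=\tin(c_{h,a+1})&&\text{for }h\in[m],\ a\in[k-1],\label{eq:horizontal}\\
 \down(c_{h,a})&=\up(c_{h+1,a})&&\text{for }h\in[m-1],\ a\in[k].\label{eq:vertical}
\end{align}
The components \(\zeta\) in row \(h\) form an assignment \(z_h\). Condition \eqref{eq:horizontal} determines all bits \(\beta\) from \(z_h\), and it can be met exactly when \(z_h\) satisfies \(C_h\). Condition \eqref{eq:vertical} says that \(z_h\) and \(z_{h+1}\) agree on \(F_h\). Thus tilings correspond bijectively to solutions of \(\Phi\).

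\subsection{Construction}

\paragraph{Groups.}
Each set \(D_{h,a}\) is a \emph{group}. In regime II, there is also a \emph{pointer group} \(P_{h,a,i}:=\{(i,j):j\in[k]\}\) for every \(h\in[m-1]\) and \(a,i\in[k]\). Different groups are regarded as disjoint, and their elements are called \emph{options}. A \emph{selection} \(\chi\) picks one option \(\chi(g)\) from each group \(g\).

\paragraph{The core.}
Let \(\Pi:=[d]\times[s+1]\). Fix \(p_1\in\Pi\), and in regime II fix a second element \(p_2\in\Pi\). For every option \(c\), create the vertex set \(\{c\}\times\Pi\), called the \emph{bundle} of \(c\). For options \(c,c'\) of the same group, join \((c,(\alpha,\gamma))\) to \((c',(\alpha',\gamma'))\) if
\[
 \bigl(c=c',\ \alpha=\alpha',\ \gamma\ne\gamma'\bigr)
 \qquad\text{or}\qquad
 \bigl(c\ne c',\ \gamma=\gamma'\bigr).
\]
For a group \(g\) and \(p\in\Pi\), the set \(g\times\{p\}\) is a \emph{slot}. Add a \emph{reservoir} \(U\), which is a disjoint union of \(\max\{d,q\}\) cliques of size \(s+1\). Any larger constant number of cliques would also work. The bundles and \(U\) form the \emph{core}. Define
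\[
 \ell:=|U|+(\text{number of slots}),\qquad
 S_\chi:=U\cup\bigcup_g\bigl(\{\chi(g)\}\times\Pi\bigr).
\]

\paragraph{Testers.}
A \emph{tester} is a set of \(\ell+1\) new vertices with a common neighborhood contained in the core. A set \(S\) \emph{passes} the tester if the number of vertices of \(S\) in this neighborhood belongs to \(\rho\).

For each \(u\in U\), add an \emph{anchor}: a tester whose neighborhood is an \(r\)-element subset of \(U\) containing \(u\). Every other tester is placed \emph{on} a set \(T\) of bundle vertices. Its neighborhood is \(T\) together with a prescribed number of vertices of \(U\). There are three types, whose behavior for \(U\subseteq S\) follows directly from the definitions of \(r\), \(d\), and \(q\).
\begin{center}
\begin{tabular}{@{}lllll@{}}
\toprule
Type&Regimes&Neighbors in \(U\)&\(S\) passes if&\(S\) fails if\\
\midrule
low&all&\(r-1\)&\(|S\cap T|=1\)&\(|S\cap T|=0\)\\
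high&II&\(d-2\)&\(|S\cap T|=2\)&\(|S\cap T|>2\)\\
tail&III&\(q\)&\(|S\cap T|\ge1\)&\(|S\cap T|=0\)\\
\bottomrule
\end{tabular}
\end{center}

\paragraph{Links.}
Take distinct slots \(g\times\{p\}\) and \(g'\times\{p'\}\), and maps \(f\colon g\to\{0,1\}\) and \(f'\colon g'\to\{0,1\}\). A \emph{link} between \(f\) and \(f'\) on these slots consists of two low testers, on the sets
\[
 T_\beta:=\{(c,p):f(c)=\beta\}\cup\{(c',p'):f'(c')\ne\beta\},\qquad\beta\in\{0,1\}.
\]
Suppose that \(U\subseteq S\) and that \(S\) meets the two slots exactly in \((c,p)\) and \((c',p')\). If \(f(c)=f'(c')\), each \(T_\beta\) contains exactly one vertex of \(S\). Otherwise \(T_{f'(c')}\) contains none. Hence
\begin{equation}\label{eq:link}
 S\text{ passes both testers of the link}\iff f(c)=f'(c').
\end{equation}
Unless stated otherwise, a link uses \(p=p'=p_1\).

\paragraph{Structural and horizontal testers.}
Put a low tester on every slot. Name the options of each group \(g\) by distinct strings of \(\lceil\log|g|\rceil\) bits. For every bit of the name and every \(p\ne p_1\), link that bit on \(g\times\{p_1\}\) to the same bit on \(g\times\{p\}\). These are the \emph{structural} testers of \(g\).

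For \(a<k\), add a \emph{horizontal} link between \(\tout\) on \(D_{h,a}\) and \(\tin\) on \(D_{h,a+1}\).

\paragraph{Vertical testers.}
For every \(h\in[m-1]\), add the following testers.

\emph{Regime I.} Here \(b=1\). For each \(a\), link \(\down\) on \(D_{h,a}\) to \(\up\) on \(D_{h+1,a}\).

\emph{Regime II.} Since \(2^b\le k!\), lexicographic enumeration gives an injection \(x\mapsto\theta_x\) from \(\{0,1\}^b\) to the permutations of \([k]\). For all \(a,i,j\in[k]\), add a \emph{pointer link} between the map \(c\mapsto[\theta_{\down(c)}(i)=j]\) on \(D_{h,a}\) and the indicator of the option \((i,j)\) on \(P_{h,a,i}\). Also add a high tester on the union of the two sets
\begin{align}
 &\bigl\{((i',j'),p_1):(i',j')\in\textstyle\bigcup_{i''}P_{h,a,i''},\ [i'=i]+[j'=j]=1\bigr\},\label{eq:high-old}\\
 &\bigl\{(c,p):c\in D_{h+1,a},\ \theta_{\up(c)}(i)=j,\ p\in\{p_1,p_2\}\bigr\}.\label{eq:high-new}
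\end{align}

\emph{Regime III.} Here \(b=k\), and we use the standard-basis checker of Liu and Meng~\cite[Appendix~A]{lm}. For each \(j\in[k]\) and all distinct \(x,y\in\{0,1\}^k\), add a tail tester on
\begin{equation}\label{eq:tail}
 \bigcup_{a\in[k]}\Bigl(\{(c,p_1):c\in D_{h,a},\ \down(c)_j\ne x_a\}
 \cup\{(c,p_1):c\in D_{h+1,a},\ \up(c)_j\ne y_a\}\Bigr).
\end{equation}

This completes \(G_\Phi\). There are \(O(mk^2)\) groups, so \(\ell=O(mk^2)\). The numbers of options and of testers are at most \(m2^{O(b)}k^{O(1)}\). The graph can therefore be built in time \(2^{O(b)}(N+m)^{O(1)}\).

\subsection{Tight-budget normal form}

\begin{lemma}[Normal form]\label{lem:normal}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every \((\sigma,\rho)\)-set of size at most \(\ell\) passes all testers and equals \(S_\chi\) for a unique selection \(\chi\). This remains true after arbitrary changes to the edges within the core.
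\item Every set \(S_\chi\) has size \(\ell\), passes all anchors and structural testers, and satisfies the \((\sigma,\rho)\)-constraint at every core vertex.
\end{enumerate}
\end{lemma}

\begin{proof}
Let \(S\) be a \((\sigma,\rho)\)-set with \(|S|\le\ell\). Every tester contains a vertex outside \(S\), so \(S\) passes it. An anchor has only \(r=\min\rho\) neighbors, so all of them are selected. Hence \(U\subseteq S\). The low testers on the slots now show that \(S\) meets every slot.

The slots are pairwise disjoint, and there are \(\ell-|U|\) of them. Thus \(S\) consists of \(U\) and exactly one vertex of each slot. By \eqref{eq:link}, the options selected in the slots of one group have the same name. Hence \(S=S_\chi\). This argument uses only the neighborhoods of the testers, which proves (i).

For (ii), the size is immediate, and the assertion about testers follows from the table and \eqref{eq:link}. The set \(S_\chi\) induces a disjoint union of cliques of size \(s+1\), so each of its vertices has \(s\in\sigma\) selected neighbors. An unselected core vertex has the form \((c,(\alpha,\gamma))\), with \(c\in g\) and \(c\ne\chi(g)\). Its selected neighbors are the \(d\in\rho\) vertices \((\chi(g),(\alpha',\gamma))\) with \(\alpha'\in[d]\).
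\end{proof}

\subsection{The equality tests and parsimony}

\begin{lemma}[Vertical equality]\label{lem:vertical}
Choose a tile \(c_{h,a}\in D_{h,a}\) for every cell. This choice extends to a selection \(\chi\) for which \(S_\chi\) passes all vertical testers if and only if \eqref{eq:vertical} holds. The extension is then unique.
\end{lemma}

\begin{proof}
In regime I, this is \eqref{eq:link}.

In regime II, fix \(h<m\) and \(a\), and put \(\tau:=\theta_{\down(c_{h,a})}\) and \(\tau':=\theta_{\up(c_{h+1,a})}\). By \eqref{eq:link}, the pointer links are passed exactly when \(\chi(P_{h,a,i})=(i,\tau(i))\) for all \(i\). This determines the extension.

Consider the high tester indexed by \((i,j)\). If \(\tau(i)=j\), the pointer \((i,j)\) matches both coordinates and every other selected pointer matches neither. So \eqref{eq:high-old} contains no selected vertex. If \(\tau(i)\ne j\), it contains exactly two, namely those of the pointers \((i,\tau(i))\) and \((\tau^{-1}(j),j)\). The set \eqref{eq:high-new} contains two selected vertices if \(\tau'(i)=j\), and none otherwise. The total is
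\[
 2[\tau(i)\ne j]+2[\tau'(i)=j].
\]
If \(\tau=\tau'\), this equals \(2\) for every \((i,j)\), and all these testers are passed. Otherwise, choose \(i\) with \(\tau(i)\ne\tau'(i)\) and put \(j:=\tau'(i)\). The total is then \(4\), and that tester is failed. Since \(\theta\) is injective, the claim follows.

In regime III, the set \eqref{eq:tail} contains no selected vertex exactly when
\[
 x=\bigl(\down(c_{h,a})_j\bigr)_{a\in[k]}\qquad\text{and}\qquad y=\bigl(\up(c_{h+1,a})_j\bigr)_{a\in[k]}.
\]
Testers exist precisely for the pairs \(x\ne y\). Hence all are passed if and only if these two vectors coincide for every \(j\) and every \(h<m\), which is \eqref{eq:vertical}.
\end{proof}

\begin{lemma}[Bijection with solutions]\label{lem:bijection}
The \((\sigma,\rho)\)-sets of \(G_\Phi\) of size at most \(\ell\) all have size \(\ell\), and they correspond bijectively to the solutions of \(\Phi\).
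\end{lemma}

\begin{proof}
No set \(S_\chi\) contains a tester vertex. By Lemma~\ref{lem:normal}, the sets in question are therefore exactly the sets \(S_\chi\) that pass the horizontal and vertical testers. By \eqref{eq:link} and Lemma~\ref{lem:vertical}, these correspond bijectively to tilings, and hence to solutions of \(\Phi\).
\end{proof}

\subsection{A supplied order}

For each cell \((h,a)\), form a block \(\Lambda_{h,a}\). It begins with the bundles of \(D_{h,a}\) and, when present, of the groups \(P_{h,a,i}\). The vertices of each group and of each bundle are consecutive. The block continues with the following testers, when present:
\begin{itemize}
\item the structural testers of these groups, and the pointer links between them;
\item the horizontal link to the cell \((h,a+1)\);
\item in regime I the link, and in regime II the high testers, that compare \((h-1,a)\) with \((h,a)\).
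\end{itemize}
A block contains \(O(1)\) testers in regime I, \(O(k^2)\) in regime II, and \(O(k)\) in regime III.

The order \(\pi\) lists \(U\), the anchors, and then the blocks in lexicographic order. In regime III, the tail testers for index \(h\) are inserted between \(\Lambda_{h,k}\) and \(\Lambda_{h+1,1}\).

\begin{lemma}[Width of the order]\label{lem:width}
The width of \(\pi\) is \(O(k)\) in regimes I and III, and \(O(k^2)\) in regime II.
\end{lemma}

\begin{proof}
Fix a prefix cut. We partition the edges into classes and bound the rank of each class.

\emph{Edges incident with \(U\).} These contribute at most \(|U|=O(1)\).

\emph{Edges between bundle vertices.} At most one group and at most one bundle are split by the cut. The edges incident with that bundle contribute at most \(|\Pi|\). Among the other vertices of the group, adjacency across the cut is given by \([\gamma=\gamma']\), which has rank at most \(s+1\). The total is \(O(1)\).

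\emph{Other edges within a block.} At most one block is split. Each of these edges is incident with a tester of the block. The edges of one tester form a complete bipartite graph, which contributes at most \(2\) to any cut. The total is thus \(O(1)\), \(O(k^2)\), or \(O(k)\), according to the regime.

\emph{Horizontal edges between blocks.} These join consecutive blocks. The cut crosses the edges of at most two horizontal links, for a contribution of \(O(1)\).

\emph{Vertical edges between blocks, in regimes I and II.} These join \(\Lambda_{h,a}\) to \(\Lambda_{h+1,a}\). The two blocks are \(k\) places apart, so the cut crosses the edges of at most \(k+1\) such pairs. For each pair, the crossing matrix is a submatrix of \(M[\Lambda_{h,a},\Lambda_{h+1,a}]\). In regime I, this matrix has rank at most \(2\). In regime II, its nonzero part comes from \eqref{eq:high-old} and has entries \([i'=i]+[j'=j]\) over \(\F\). It is a sum of two matrices of rank at most \(k\). The totals are \(O(k)\) and \(O(k^2)\), respectively.

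\emph{Edges of tail testers, in regime III.} Consider the matrix between the vertices \((c,p_1)\), with \(c\in D_{h,a}\) and \(a\in[k]\), and the tail testers \((j,x,y)\) for index \(h\). Over \(\F\), its entries are
\[
 \down(c)_j+x_a=\sum_{j'\in[k]}\down(c)_{j'}\,[j=j']+\sum_{a'\in[k]}[a=a']\,x_{a'}.
\]
Its rank is therefore at most \(2k\). The same holds for the matrix between these testers and row \(h+1\) of the grid. The order alternates between rows of the grid and sets of tail testers, so the cut crosses at most two such matrices. They contribute at most \(4k\).

Adding the contributions proves the lemma.
\end{proof}

\subsection{Decision and counting lower bounds}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
The construction takes time \(2^{O(b)}(N+m)^{O(1)}\), and \(b=\oeff(N)\). Lemma~\ref{lem:bijection} gives the counts. By Lemma~\ref{lem:width}, the value \(e_\rho(\width_{G_\Phi}(\pi))\) is \(O(k)\) in regime I, \(O(k^2\log k)\) in regime II, and \(O(k^2)\) in regime III. In each case this is \(O(kb)=O(N)\).
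\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Suppose that an algorithm runs in time \(2^{\eta(w)}n^{O(1)}\), where \(\eta=\oeff(e_\rho)\) with cutoff function \(\nu\). Apply it to the output of Theorem~\ref{thm:reduction}, converting \(\pi\) into a caterpillar decomposition if one is required. For each of the four meanings of \(w\), we have \(w\le\width_{G_\Phi}(\pi)\), and hence \(e_\rho(w)=O(N)\).

Let \(j\ge1\). If \(w\ge\nu(j)\), then \(\eta(w)\le O(N)/j\), with a constant independent of \(j\). Otherwise \(\eta(w)\) is bounded by a computable function of \(j\). Thus the exponent is \(\oeff(N)\). The factor \(n^{O(1)}\) is at most \(2^{\oeff(N)}(N+m)^{O(1)}\). Lemma~\ref{lem:source} now gives both assertions.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{remark}[Ordinary little-\(o\)]\label{rem:little-o}
Without computable cutoffs, the same argument turns a \(2^{o(e_\rho(w))}n^{O(1)}\)-time algorithm into a \(2^{o(N)}(N+m)^{O(1)}\)-time algorithm for chained formulas, and in particular for CNF-SAT with unrestricted clause length. The reported refutations of ETH are not known to give such an algorithm~\cite{after}. Since 3-SAT is a special case, the reductions here and in Section~\ref{sec:classes} also imply the main theorem of~\cite{lm} in its original form.
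\end{remark}

\section{Restricted graph classes and domination variants}\label{sec:classes}

The split completion and the bipartite hub of~\cite{lm} carry over to our construction, because Lemma~\ref{lem:normal}(i) does not depend on the edges within the core.

\begin{theorem}[Restricted classes]\label{thm:classes}
The decision and counting lower bounds of Theorem~\ref{thm:lower}, with exponent \(\oeff(w^2)\), hold for each of the following:
\begin{enumerate}[label=\textup{(\roman*)}]
\item \((\sigma,\rho)\)-Set on monopolar graphs, if \(\rho\) is cofinite, \(0\notin\rho\), \(1\in\rho\), and \(0\in\sigma\); in particular, Dominating Set and Independent Dominating Set;
\item \((\sigma,\rho)\)-Set on split graphs, if \(\sigma\) and \(\rho\) are cofinite and \(0\notin\rho\);
\item Dominating Set, Connected Dominating Set, and Total Dominating Set, on split graphs and on bipartite graphs of diameter at most four.
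\end{enumerate}
\end{theorem}

\begin{proof}
All cases belong to regime III. It suffices to check that the conclusions of Lemmas~\ref{lem:bijection} and~\ref{lem:width} hold on the stated class. The tester vertices always form an independent set.

For (i), we have \(s=0\) and \(d=1\). Each group is then a clique, and \(U\) is independent. Thus \(G_\Phi\) is already monopolar.

For (ii), choose \(t\) with \(\N t\subseteq\sigma\cap\rho\). Build \(G_\Phi\) with \(|U|\ge t\), and complete the core to a clique. The result is a split graph. With respect to \(S_\chi\), every core vertex has at least \(\ell-1\ge t\) selected neighbors. So Lemma~\ref{lem:normal} remains valid, and with it Lemma~\ref{lem:bijection}. In the width bound, the edges between bundle vertices now contribute at most \(1\), and the other bounds are unchanged.

For (iii), use the pair \((\N0,\N1)\). In the split graph just constructed, every dominating set of size at most \(\ell\) is a clique on at least two vertices. It is therefore connected and total. Connected and total dominating sets are dominating, so the three problems have the same solutions within the budget.

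For the bipartite case, start from the unmodified \(G_\Phi\). Here \(s=q=0\) and \(r=d=1\), so \(U=\{u\}\), and the anchor is the only tester adjacent to \(u\). Delete all edges between bundle vertices, and join \(u\) to every bundle vertex. The new graph is bipartite: one part consists of the bundle and anchor vertices, and the other of \(u\) and the remaining testers.

If some tester has an empty neighborhood, no set passes it, so \(\Phi\) has no solution. In that case, output \(K_2\) with budget \(0\). Otherwise every vertex is within distance two of \(u\), and the diameter is at most four. Since \(u\) dominates the core, Lemmas~\ref{lem:normal} and~\ref{lem:bijection} remain valid. All new edges are incident with \(U\), so the width bound is unchanged. Finally, each \(S_\chi\) induces a star with at least one edge. Hence the three problems again have the same solutions within the budget.
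\end{proof}

\section{Conclusion and future directions}\label{sec:conclusion}

Assuming \(\XNLP\not\subseteq\FPT\), the optimal rank-width exponent of a nontrivial finite/cofinite \((\sigma,\rho)\)-minimization problem is \(w\), \(w\log w\), or \(w^2\), up to constant factors, and \(\rho\) alone decides which. This settles the three regimes left open in~\cite{lm}.

\subsection{Pairs with \texorpdfstring{\(0\in\rho\)}{0 in rho}}

Theorems~\ref{thm:finite} and~\ref{thm:perfect} cover maximization and counting when \(0\in\rho\). Our lower bounds do not, since anchors can no longer force a vertex into the solution. The corresponding classification must involve \(\sigma\). For \(\rho=\N0\), the choice \(\sigma=\N0\) is trivial, whereas \(\sigma=\{0\}\) gives Independent Set.

\subsection{Constants in the exponent}

We have not optimized the constants. The bound in Lemma~\ref{lem:collision} is unlikely to be sharp, and the best base for Perfect Dominating Set remains unknown. In the other two regimes, it would be interesting to determine how the leading constant depends on \(\sigma\) and \(\rho\).

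\begin{thebibliography}{99}\small

\bibitem{bj} B.~I.~K. Bakkane and L.~Jaffke. On the hardness of generalized domination problems parameterized by mim-width. In \emph{IPEC}, 2022.

\bibitem{bs} R.~Belmonte and I.~Sau. On the complexity of finding large odd induced subgraphs and odd colorings. \emph{Algorithmica} 83, 2021.

\bibitem{bk} B.~Bergougnoux and M.~M. Kant\'e. More applications of the \(d\)-neighbor equivalence: acyclicity and connectivity constraints. \emph{SIAM J. Discrete Math.} 35, 2021.

\bibitem{bkn} B.~Bergougnoux, T.~Korhonen, and J.~Nederlof. Tight lower bounds for problems parameterized by rank-width. In \emph{STACS}, 2023. arXiv:2210.02117.

\bibitem{bgjjl} H.~L. Bodlaender, C.~Groenland, H.~Jacob, L.~Jaffke, and P.~T. Lima. XNLP-completeness for parameterized problems on graphs with a linear structure. In \emph{IPEC}, 2022. arXiv:2201.13119.

\bibitem{bgns} H.~L. Bodlaender, C.~Groenland, J.~Nederlof, and C.~M.~F. Swennenhuis. Parameterized problems complete for nondeterministic FPT time and logarithmic space. In \emph{FOCS}, 2021. arXiv:2105.14882.

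\bibitem{btv10} B.-M. Bui-Xuan, J.~A. Telle, and M.~Vatshelle. \(H\)-join decomposable graphs and algorithms with runtime single exponential in rankwidth. \emph{Discrete Appl. Math.} 158, 2010.

\bibitem{btv13} B.-M. Bui-Xuan, J.~A. Telle, and M.~Vatshelle. Fast dynamic programming for locally checkable vertex subset and vertex partitioning problems. \emph{Theor. Comput. Sci.} 511, 2013.

\bibitem{cj} L.~Cai and D.~Juedes. On the existence of subexponential parameterized algorithms. \emph{J. Comput. Syst. Sci.} 67, 2003.

\bibitem{shearer} F.~R.~K. Chung, R.~L. Graham, P.~Frankl, and J.~B. Shearer. Some intersection theorems for ordered sets and graphs. \emph{J. Combin. Theory Ser. A} 43, 1986.

\bibitem{fg} J.~Flum and M.~Grohe. The parameterized complexity of counting problems. \emph{SIAM J. Comput.} 33, 2004.

\bibitem{focke} J.~Focke, D.~Marx, F.~Mc~Inerney, D.~Neuen, G.~S. Sankar, P.~Schepper, and P.~Wellnitz. Tight complexity bounds for counting generalized dominating sets in bounded-treewidth graphs. In \emph{SODA}, 2023.

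\bibitem{kw} D.~J. Kleitman and K.~J. Winston. On the number of graphs without 4-cycles. \emph{Discrete Math.} 41, 1982.

\bibitem{after} M.~Kundu, F.~Panolan, S.~Saurabh, J.~Xue, and M.~Zehavi. After ETH: foundations of subexponential parameterized algorithms. arXiv:2612.03668, 2026.

\bibitem{lm} C.~Liu and B.~Meng. Lower bounds for domination-type problems parameterized by rank-width. arXiv:2608.18854, 2026.

\bibitem{lms} D.~Lokshtanov, D.~Marx, and S.~Saurabh. Slightly superexponential parameterized problems. \emph{SIAM J. Comput.} 47, 2018.

\bibitem{marx} D.~Marx. On the optimality of planar and geometric approximation schemes. In \emph{FOCS}, 2007.

\bibitem{mit} MIT Hardness Group, J.~Brunner, E.~D. Demaine, F.~Frei, T.~Gomez, M.~Hecher, J.~Li, and J.~Lynch. ETH is dead, long live SH. arXiv:2611.02650, 2026.

\bibitem{molter} H.~Molter. Running-time lower bounds under \(\FPT\ne\W[1]\). arXiv:2611.26080, 2026.

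\bibitem{oum} S.~Oum. Approximating rank-width and clique-width quickly. \emph{ACM Trans. Algorithms} 5, 2008.

\bibitem{os} S.~Oum and P.~Seymour. Approximating clique-width and branch-width. \emph{J. Combin. Theory Ser. B} 96, 2006.

\bibitem{pw} M.~Pilipczuk and M.~Wrochna. On space efficiency of algorithms working on structural decompositions of graphs. \emph{ACM Trans. Comput. Theory} 9, 2018.

\bibitem{telle} J.~A. Telle. Complexity of domination-type problems in graphs. \emph{Nordic J. Comput.} 1, 1994.

\end{thebibliography}
\end{document}
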